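\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem*{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Heun equation and its higher-order analogues]
{The Heun equation and its analogues of order three, four and six: the finite-gap property and the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Heun operator is the first of four differential operators, of orders $2$, $3$, $4$ and $6$, attached to the rotations of an elliptic curve.
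The rank of the commutant of each of them is determined for all complex coupling constants.
For integral couplings the whole commutant, the spectral curve and its arithmetic genus are obtained from finite-dimensional invariant spaces, and the monodromy is given by two abelian integrals.
Families of commuting operators of rank two and three and of arbitrary genus follow as an application.
\end{abstract}

\maketitle

\section{Introduction}

In elliptic form, the Heun equation is the eigenvalue equation of
\begin{equation}
H=-\frac{d^2}{dx^2}+\sum_{i=0}^3 l_i(l_i+1)\wp(x+\omega_i), \label{Ino}
\end{equation}
where $\omega_0=0,\omega_1,\omega_2,\omega_3$ are the half-periods.
Treibich and Verdier \cite{TV} proved that the potential is finite-gap when the $l_i$ are integers.
For these couplings Takemura \cite{Tak3} constructed a commuting operator $A$ of odd order (Theorem 3.1 there), derived a relation $A^2+Q(H)=0$, and wrote the monodromy as an integral on the curve $y^2=-Q(E)$ (Theorem 3.7 there).
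He conjectured that $Q$ is the characteristic polynomial of $H$ on a certain finite-dimensional space, and that $A$ is given by the Wronskian of that space. Both conjectures were proved in \cite{Tak5}.

The operator (\ref{Ino}) is invariant under $x\mapsto -x$. An elliptic curve can also have a rotation of order $3$, $4$ or $6$. For each $N\in\{2,3,4,6\}$ there is a rotation-invariant operator $L$ of order $N$ with poles at the centers of rotation; for $N=2$ it is $-H$. It has $4$, $6$, $7$ or $8$ independent coupling constants, namely the local exponents $s_{i,a}$ at the centers $p_i$. These operators are the one-particle crystallographic Calogero--Moser Hamiltonians \cite{EFMV,ER,ACL}, and they correspond to the root systems $D_4,E_6,E_7,E_8$ \cite{EOR}.

For integral couplings $L$ is known to commute with an operator of order prime to $N$ \cite{EFMV,ER}. This follows from the general results of \cite{GW,CEO} on equations with meromorphic solutions, which give neither the order of that operator nor the spectral curve. The curve has been studied in special cases, notably for Halphen's operator of order three \cite{Unt}.
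In another direction, Mironov \cite{Mir} and Mokhov \cite{Mok} found commuting operators of higher rank and arbitrary genus, and Oganesyan \cite{Oga} found operators $d^4/dx^4+c\wp(x)^2$ of rank two on the square lattice. Here the rank of a commutative ring of differential operators is the greatest common divisor of their orders.

In this paper the finite-gap theorem and the monodromy formula of \cite{Tak3} are extended to all four operators. The results are as follows.

Firstly, the rank of the commutant of $L$ is found for all complex couplings (Theorem \ref{thm:rank}). Let $m_i$ be the order of the center $p_i$. The rank is the least $r\geq1$ such that, for every $i$, adding $r$ permutes the exponents $s_{i,a}$ modulo $m_i$. Thus $L$ commutes with an operator that is not a polynomial in $L$ if and only if $r<N$.

Secondly, for every integral coupling the whole commutant is determined (Theorem \ref{thm:curve}). It is freely generated over $\Cplx[L]$ by the operators
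$$
Q(L)^{j/N}/D_j(L)\qquad(0\le j<N),
$$
where the polynomials $Q$ and $D_j$ are built from characteristic polynomials on finite-dimensional invariant spaces. Their degrees, and the arithmetic genus of the spectral curve, are explicit piecewise linear functions of the couplings. No assumption on multiple roots is needed. The monodromy is given by two abelian integrals on this curve (Theorem \ref{thm:mon}).

Thirdly, for $N=4$ and $N=6$ the finite-gap property holds, with rank two or three, on families with up to four continuous parameters (Theorem \ref{thm:family}). When $N=2r$, the commuting operator has order $r(2g+1)$, where $g$ is the genus of an associated Treibich--Verdier potential (Corollary \ref{cor:hyp}). Oganesyan's operators just mentioned are a special case.

For $N=2$ these statements reduce to known ones. For $N>2$ they appear to be new, apart from the cases cited above. In higher rank we obtain an upper bound for the genus at all couplings and its exact value outside a proper algebraic subset of each family. That subset is not determined here.

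The proofs treat the solution space as a representation of the crystallographic group. Near a branch point of the spectral curve it becomes a representation of a cyclic quiver, and counting the zeros of a Wronskian shows that this representation is stable. This picture is borrowed from the quiver description of Kleinian singularities \cite{Kro,King}, although no result of that theory is used.

Section \ref{sec:op} introduces the operators and the invariant spaces. Integral couplings are treated in section \ref{sec:fg} and the other couplings in section \ref{sec:app}. In section \ref{sec:Fuchs} the results are restated for Fuchsian equations on the sphere. The appendix lists the integers that enter the genus formula.

Throughout the paper $N\in\{2,3,4,6\}$, $\rho=\exp(2\pi\sqrt{-1}/N)$, $\partial=d/dx$, and $\Omega\subset\Cplx$ is a lattice with $\rho\Omega=\Omega$.

\section{The operators and their invariant subspaces}\label{sec:op}

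\subsection{The operators}$ $

Let $G$ be the group generated by the substitutions
$$
T_\omega f(x)=f(x+\omega)\quad(\omega\in\Omega),\qquad Rf(x)=f(\rho x).
$$
They satisfy $T_\omega R=RT_{\rho\omega}$. The quotient $\Cplx/G$ is the Riemann sphere. Choose representatives $p_1=0,p_2,\dots$ of the orbits of centers of rotation. Their orders $m_i$ are
$$
(2,2,2,2),\quad(3,3,3),\quad(4,4,2),\quad(6,3,2)
$$
for $N=2,3,4,6$, and in each case $\sum_i(1-1/m_i)=2$. Let $R_i\in G$ be the rotation through $2\pi/m_i$ about $p_i$. Near $p_i$ we write $t=x-p_i$.

The coupling constants are complex numbers $s=(s_{i,a})$, $a\in\Zint/m_i\Zint$, such that
\begin{equation}
\sum_a s_{i,a}=m_i(m_i-1)/2\quad\mbox{for each }i. \label{sum}
\end{equation}
For $q\geq1$ set $b_{i,q}(\xi)=\prod_{h=0}^{q-1}\prod_a(\xi-s_{i,a}-hm_i)$.

\begin{df}
A differential operator that is meromorphic near $p_i$ and commutes with $R_i$ has an expansion $\sum_q t^{-qm_i}\pi_q(t\partial)$ with polynomials $\pi_q$. It is called admissible at $p_i$ if $b_{i,q}$ divides $\pi_q$ for every $q\geq1$.
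\end{df}

The operator in the next proposition is known \cite{EFMV,ER,ACL}. We include a construction to fix its properties.

\begin{prop}\label{prop:L}
There is a monic operator $L$ of order $N$ that commutes with $G$, is holomorphic away from the centers of rotation, and is admissible at every $p_i$. It is unique up to an additive constant and has the form
\begin{equation}
L=\partial^N+u_2(x)\partial^{N-2}+\dots+u_N(x). \label{L}
\end{equation}
The constant can be chosen so that $L$ is a polynomial in $s$.
\end{prop}
\begin{proof}
Let $\cA_n$ be the sheaf on $\Cplx/G$ of invariant operators of order at most $n$ that are admissible at the $p_i$ and holomorphic away from the centers. Such an operator has $\pi_q=0$ for $qm_i>n$, so its coefficient of $\partial^n$ is holomorphic. Conversely, for $q=\lfloor n/m_i\rfloor$ and holomorphic $f$, the operator $f(t^{m_i})t^{-qm_i}(t\partial)^{n-qm_i}b_{i,q}(t\partial)$ is admissible (with $b_{i,0}=1$). Hence $\cA_n/\cA_{n-1}$ is the sheaf of $\Omega$-periodic holomorphic functions with $Rf=\rho^nf$.

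Its cohomology is the $\rho^n$-eigenspace of $H^*(\Cplx/\Omega,\cO)=\Cplx\oplus\Cplx\, d\bar x$. So $H^0$ vanishes unless $n\equiv0$, and $H^1$ vanishes unless $n\equiv-1$ modulo $N$. It follows that $H^0(\cA_{N-1})=\Cplx$, which gives the uniqueness, and that $H^1(\cA_{N-2})=0$. By (\ref{sum}) the admissible operator $t^{-N}b_{i,N/m_i}(t\partial)$ differs from $\partial^N$ by an operator of order at most $N-2$. These local operators and $\partial^N$ therefore define a global section of $\cA_N/\cA_{N-2}$, and it lifts to $L$.

The poles of $u_j$ have order at most $j$, so $L$ lies in a finite-dimensional affine space independent of $s$. Require the Laurent series of $u_N$ at $0$ to have no constant term. This condition and admissibility are linear equations whose coefficients are polynomials in $s$, and they have exactly one solution for every $s$. By Cramer's rule the solution is a rational function of $s$ without poles.
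\end{proof}

For $N=2$ we have $L=-H$ up to a constant, the pairs of exponents being $\{-l_i,l_i+1\}$. For $N=3$,
$$
L=\partial^3+\sum_{i=1}^3\left(\beta_i\wp(x-p_i)\partial+\gamma_i\wp'(x-p_i)\right),
$$
where $b_{i,1}(\xi)=\xi(\xi-1)(\xi-2)+\beta_i\xi-2\gamma_i$.
In general $p_i$ is a regular singular point of $L-E$, and the exponents are the roots of $b_{i,N/m_i}$.

Let $L^t$ be the formal transpose of $L$. The transpose of $t^{-qm}\pi(t\partial)$ is $t^{-qm}\pi(qm-1-t\partial)$. Hence $(-1)^NL^t$ is an operator of the same family, with couplings $m_i-1-s_{i,a}$.

\begin{df}
The couplings are called integral if $s_{i,a}\in a+m_i\Zint$ for all $i,a$, after renumbering if necessary. Integral couplings are always numbered in this way.
\end{df}

For $N=2$ this means $l_0,\dots,l_3\in\Zint$. In the rest of this section $s$ is integral. Put $J_i=\bigcup_a(s_{i,a}+m_i\Zint_{\geq0})$. Let $\cW$ be the space of meromorphic functions on $\Cplx$ that are holomorphic away from the centers of rotation, and whose Laurent series at each point of the orbit of $p_i$ contains only powers from $J_i$. Let $\cW^t$ be the corresponding space for $L^t$.

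\begin{prop}\label{prop:W}
The operator $L$ preserves $\cW$, and all solutions of $(L-E)^kf=0$ $(E\in\Cplx,\ k\geq1)$ belong to $\cW$.
\end{prop}
\begin{proof}
We have $Lt^\xi=\sum_q\pi_q(\xi)t^{\xi-qm_i}$. If $\xi\in J_i$ and $\xi-qm_i\notin J_i$, then $b_{i,q}(\xi)=0$. This proves the first statement. The lowest part $t^{-N}b_{i,N/m_i}(t\partial)$ of $L-E$ sends $t^{\xi+N}$ to a nonzero multiple of $t^\xi$ for every $\xi\in J_i$, and it annihilates the remaining $N$ powers from $J_i$. So $L-E$ is surjective on the formal series with powers from $J_i$, and $(L-E)^k$ has a kernel of dimension $kN$ there. These series converge because the singularity is regular.
\end{proof}

\subsection{The invariant subspaces}$ $

Let $\sigma$ be a representation of $G$ of finite dimension $\mu$, and let $\mu_{i,a}$ be the multiplicity of the eigenvalue $\exp(2\pi\sqrt{-1}a/m_i)$ of $R_i$ on $\sigma$. Set
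\begin{equation}
n(\sigma)=\mu-\sum_{i,a}\frac{\mu_{i,a}s_{i,a}}{m_i}=\sum_{i,a}\mu_{i,a}k_{i,a},\qquad
k_{i,a}=\frac1{m_i}\left(\frac{m_i-1}2-s_{i,a}\right). \label{n}
\end{equation}
The function $n$ is additive on exact sequences, and $\sum_ak_{i,a}=0$.

A nonzero meromorphic function that is multiplied by a constant under each element of $G$ has as many zeros as poles in a period parallelogram. Thus
\begin{equation}
\sum_{p\in\Cplx/G}\frac{\ord_pf}{m_p}=0, \label{deg0}
\end{equation}
where $m_p$ is the order of the stabilizer of $p$.

\begin{prop}\label{prop:stab}
If $\sigma\subset\cW$ is a $G$-stable subspace with $0<\dim\sigma<N$, then $n(\sigma)>0$.
\end{prop}
\begin{proof}
The $a$th eigenspace of $R_i$ on $\sigma$ has a basis whose orders at $p_i$ are distinct elements of $s_{i,a}+m_i\Zint_{\geq0}$. So the order of the Wronskian of $\sigma$ at $p_i$ is at least
$$
\sum_a\left(\mu_{i,a}s_{i,a}+m_i\binom{\mu_{i,a}}2\right)-\binom\mu2 .
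$$
The Wronskian is holomorphic away from the centers. Applying (\ref{deg0}) to it, we get
$n(\sigma)\geq\frac12\sum_{i,a}(\mu_{i,a}-\mu/m_i)^2$. This is positive because $\mu/m_1=\mu/N$ is not an integer.
\end{proof}

For a character $\chi:\Omega\to\Cplx^\times$ let $m_\chi$ be the number of $N$th roots of unity $\zeta$ with $\chi(\zeta\omega)=\chi(\omega)$ for all $\omega$. We call $\chi$ special if $m_\chi>1$. There are finitely many special characters. Let $\cX$ contain one from each orbit under rotation.

For $\chi\in\cX$ write $m=m_\chi$ and $\zeta=\rho^{N/m}$. For $a\in\Zint/m\Zint$ set
\begin{align*}
V_{\chi,a}&=\{f\in\cW\mid T_\omega f=\chi(\omega)f,\ f(\zeta x)=\zeta^af(x)\},\\
V^t_{\chi,a}&=\{f\in\cW^t\mid T_\omega f=\chi(\omega)^{-1}f,\ f(\zeta x)=\zeta^{-1-a}f(x)\}.
\end{align*}
These spaces are finite-dimensional, since the orders of the poles are bounded. They are preserved by $L$ and $L^t$ respectively. Let $P_{\chi,a}(E)$ and $P^t_{\chi,a}(E)$ be the monic characteristic polynomials. For $N=2$ the sum of the $V_{\chi,a}$ is the space $V$ of \cite{Tak3}.

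Let $\sigma_{\chi,a}$ be the representation of $G$ induced from the character $T_\omega\mapsto\chi(\omega)$, $R^{N/m}\mapsto\zeta^a$, and put $n_{\chi,a}=n(\sigma_{\chi,a})$. These linear functions of the $k_{i,a}$ are listed in the appendix.

\begin{prop}\label{prop:RR}
We have $\dim V_{\chi,a}-\dim V^t_{\chi,a}=n_{\chi,a}$ and $\sum_an_{\chi,a}=0$.
\end{prop}
\begin{proof}
Write $\sigma=\sigma_{\chi,a}$ and regard $\cW$ as a sheaf. The local $G$-maps $\sigma\to\cW$ form a vector bundle $\mathcal E$ of rank $\mu$ on the sphere $\Cplx/G$. In an eigenbasis of $R_i$, a frame near $p_i$ is given by the functions $t^{s_{i,b}}$, each taken $\mu_{i,b}$ times. Formula (\ref{deg0}) for the determinant of a meromorphic frame gives $\deg\mathcal E=-\sum\mu_{i,b}s_{i,b}/m_i$.

In the same way the $G$-maps $\sigma^*\to\cW^tdx$ form a bundle $\mathcal E^t$ with the frame $t^{m_i-1-s_{i,b}}dt$. Since $t^{m_i}$ is a local coordinate on the sphere, $\mathcal E^t$ is the Serre dual of $\mathcal E$. By Frobenius reciprocity $H^0(\mathcal E)=V_{\chi,a}$ and $H^0(\mathcal E^t)=V^t_{\chi,a}dx$. The first equality is now the Riemann--Roch theorem.

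The sum $\bigoplus_a\sigma_{\chi,a}$ is induced from $\Omega$. So it has $\mu_{i,b}=N/m_i$ for all $b$, and the second equality follows from (\ref{n}).
\end{proof}

We can therefore define integers $\nu_{\chi,a}$ $(a\in\Zint/m_\chi\Zint)$ by
\begin{equation}
\nu_{\chi,a}-\nu_{\chi,a+1}=n_{\chi,a},\qquad\min_a\nu_{\chi,a}=0. \label{nu}
\end{equation}

\section{Finite-gap property}\label{sec:fg}

\subsection{The commutant}\label{sec:comm}$ $

For any $s$, let $\cZ$ be the ring of differential operators that commute with $L$. By Schur's theorem \cite{Sch}, the pseudo-differential operators commuting with $L$ are the series $\sum_{n\le d}c_nL^{n/N}$ with constant $c_n$. The coefficients of $L^{n/N}$ are differential polynomials in the $u_j$. Hence $\cZ$ is commutative, its elements have elliptic coefficients, and
$$
\cZ=\bigoplus_{j=0}^{N-1}\cZ_j,\qquad\cZ_j=\{B\in\cZ\mid BR=\rho^jRB\}.
$$
A nonzero element of $\cZ_j$ has a constant leading coefficient and an order congruent to $j$ modulo $N$. So either $\cZ_j=0$ or $\cZ_j=\Cplx[L]A_j$, where $A_j$ is the monic element of least order $d_j$. We set $A_N=A_0=1$.

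Let $r$ be the rank of $\cZ$. The number of nonnegative multiples of $r$ that are not orders of elements of $\cZ$ is
\begin{equation}
g=\sum_{0<j<N,\ r\mid j}\frac{d_j-j}N. \label{gdef}
\end{equation}
It is the arithmetic genus of the spectral curve, that is, of $\operatorname{Spec}\cZ$ completed by one smooth point.

Let $S_E$ be the space of solutions of $Lf=Ef$. Any operator $B$ can be written uniquely as $\sum_{j<N}\sum_k\beta_{j,k}(x)\partial^jL^k$. It acts on $S_E$ as its remainder $\sum_{j,k}\beta_{j,k}(x)E^k\partial^j$. In particular $B$ annihilates $S_{E_0}$ only if it is divisible by $L-E_0$. Consequently $A_j$ does not annihilate any $S_{E_0}$.

In the rest of this section $s$ is integral. Let $\Sigma_\chi$ be the finite set of eigenvalues of $L$ on $\bigoplus_aV_{\chi,a}$, and put $\Sigma=\bigcup_{\chi\in\cX}\Sigma_\chi$. By Proposition \ref{prop:W} the group $G$ acts on $S_E$, and $S_E$ contains a joint eigenfunction $\psi$ of the translations. If $E\notin\Sigma$, the character of $\psi$ is not special. Then $\psi,R\psi,\dots,R^{N-1}\psi$ have distinct characters and form a basis of $S_E$.

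\begin{prop}[cf. \cite{EFMV,ER}]\label{prop:exist}
We have $\cZ_1\neq0$. The operator $A=A_1$ is invertible on $S_E$ for $E\notin\Sigma$.
\end{prop}
\begin{proof}
For $E\notin\Sigma$ there is a unique operator $\beta$ of order less than $N$ with $\beta R^k\psi=\rho^kR^k\psi$ for all $k$. By uniqueness it commutes with the translations and satisfies $\beta R=\rho R\beta$. The Wronskian of $S_E$ is constant and $S_E\subset\cW$, so Cramer's rule bounds the poles of $\beta$ independently of $E$. Thus $\beta$ lies in a fixed finite-dimensional space of operators with these symmetries.

An element of that space preserves $S_E$ exactly when the remainder of its commutator with $L$ vanishes. This is a linear system whose coefficients are polynomials in $E$. It has a nonzero solution for infinitely many $E$, hence a nonzero polynomial solution $\sum\beta^{(k)}E^k$. The operator $\sum\beta^{(k)}L^k$ preserves every $S_E$, so it is a nonzero element of $\cZ_1$.

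For $E\notin\Sigma$ we have $A\psi=y\psi$ for some $y$, and $AR^k\psi=\rho^kyR^k\psi$. Since $A$ does not annihilate $S_E$, we have $y\neq0$.
\end{proof}

\subsection{The spectral curve}\label{sec:curve}$ $

Fix $\chi\in\cX$ and $E_0\in\Sigma_\chi$, write $m=m_\chi$ and $\zeta=\rho^{N/m}$, and omit the index $\chi$. Let $\cO$ now denote the ring of germs of holomorphic functions of $E$ at $E_0$. The solutions of $Lf=Ef$ that are holomorphic in $E$ near $E_0$ form a free $\cO$-module $\cS$ of rank $N$, on which $G$ and $\cZ$ act.

For $E\neq E_0$ near $E_0$ the characters of $\Omega$ in $S_E$ form one orbit under rotation. By continuity the same holds at $E_0$. Hence the sets $\Sigma_\chi$ are disjoint, and spectral projection gives
$$
\cS=M\oplus RM\oplus\dots\oplus R^{N/m-1}M,
$$
where $M$ specializes at $E_0$ to the generalized eigenspace of $\chi$. The exponents at $0$ show that every $N$th root of unity is a simple eigenvalue of $R$ on $\cS$. So $M$ has a basis $\psi_a$ $(a\in\Zint/m\Zint)$ with $R^{N/m}\psi_a=\zeta^a\psi_a$.

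On $M$ the operators $\chi(\omega)^{-1}T_\omega$ are unipotent at $E_0$. Their logarithms are additive in $\omega$, so
\begin{equation}
T_\omega|_M=\chi(\omega)\exp(\omega U+\bar\omega U') \label{log}
\end{equation}
with commuting $U,U'$ that are nilpotent at $E_0$. The relations $T_\omega R^{N/m}=R^{N/m}T_{\zeta\omega}$ and $AR=\rho RA$ give
$$
U\psi_a=v_a\psi_{a-1},\qquad U'\psi_{a-1}=w_a\psi_a,\qquad A\psi_a=f_a\psi_{a-1}
$$
with $v_a,w_a,f_a\in\cO$. No $f_a$ is identically zero, by Proposition \ref{prop:exist}. Since $A$ commutes with $U$ and $U'$,
\begin{equation}
v_a/f_a\ \mbox{ and }\ w_af_a\ \mbox{ do not depend on }a. \label{comm}
\end{equation}
Put $\alpha_a=\alpha_a(E_0)=\ord_{E_0}f_a$. We have $\min_a\alpha_a=0$, because $A$ does not annihilate $S_{E_0}$.

\begin{prop}\label{prop:local}
(i) If $\alpha_a>\alpha_b$, then $\nu_a>\nu_b$.\\
(ii) There is at most one index $a$ with $0<\alpha_a<\max_b\alpha_b$.\\
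(iii) The multiplicity of $E_0$ is $\max(\alpha_a-\alpha_{a+1},0)$ as a zero of $P_a$, and $\max(\alpha_{a+1}-\alpha_a,0)$ as a zero of $P^t_a$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}
a\neq b,\quad v_a(E_0)=w_b(E_0)=0\quad\Longrightarrow\quad\nu_a>\nu_b. \label{key}
\end{equation}
Under these hypotheses the span of $\psi_a,\psi_{a+1},\dots,\psi_{b-1}$ at $E=E_0$ is stable under $U$, $U'$ and $R^{N/m}$. Its rotations span a proper $G$-stable subspace of $S_{E_0}$ with composition factors $\sigma_a,\dots,\sigma_{b-1}$. Proposition \ref{prop:stab} gives $\nu_a-\nu_b=n_a+\dots+n_{b-1}>0$.

If $\alpha_a>\alpha_b$, then $v_a$ and $w_b$ vanish at $E_0$ by (\ref{comm}). This proves (i). It also shows that both $v_a$ and $w_a$ vanish for an index as in (ii). Two such indices would give $\nu_a>\nu_b>\nu_a$.

For (iii) let $K$ be the fraction field of $\cO$. Taking the residue at $E=E_0$ identifies $\cS\otimes(K/\cO)$ with the space of functions annihilated by a power of $L-E_0$, compatibly with $G$. These functions lie in $\cW$. By (\ref{log}), those in $V_a$ correspond to the elements $h\psi_a$ $(h\in K/\cO)$ annihilated by $U$ and $U'$. Hence
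$$
\ord_{E_0}P_a=\min(\ord v_a,\ord w_{a+1}).
$$
Next we use Lagrange's identity
\begin{equation}
hLf-fL^th=\partial\langle f,h\rangle,\qquad\langle f,h\rangle=hf^{(N-1)}+\cdots, \label{Lag}
\end{equation}
where the omitted terms contain lower derivatives of $f$. The pairing identifies the solutions of $L^th=Eh$ with the dual of $S_E$. On solutions it is invariant under translations and is multiplied by $\rho^{-1}$ under $R$. It follows that all zeros of $P_a^t$ lie in $\Sigma_\chi$, and that the basis vector dual to $\psi_a$ has the eigenvalue $\zeta^{-1-a}$ under $R^{N/m}$. The preceding argument, applied to the transposes of $U$ and $U'$, gives
$$
\ord_{E_0}P^t_a=\min(\ord v_{a+1},\ord w_a).
$$
By (\ref{comm}) the difference of the two multiplicities is $\alpha_a-\alpha_{a+1}$. By (\ref{key}) they are not both positive.
\end{proof}

For $I\subset\Zint/m\Zint$ and $j\geq1$ set
$$
c_j(I,a)=\#\{b\in\Zint\mid0\le b<j,\ a+b\in I\},\qquad\kappa_j(I)=\min_ac_j(I,a).
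$$
For $h\geq1$ let $I_{\chi,h}=\{a\in\Zint/m_\chi\Zint\mid\nu_{\chi,a}\geq h\}$.

\begin{thm}\label{thm:curve}
Let the couplings be integral.\\
(i) We have $\dim V_{\chi,a}=\max(n_{\chi,a},0)$ and $\dim V^t_{\chi,a}=\max(-n_{\chi,a},0)$. There are unique monic polynomials $F_{\chi,a}$ of degree $\nu_{\chi,a}$ such that
$$
F_{\chi,a}/F_{\chi,a+1}=P_{\chi,a}/P^t_{\chi,a}.
$$
If $\nu_{\chi,b}\le\nu_{\chi,a}$, then $F_{\chi,b}$ divides $F_{\chi,a}$.\\
(ii) Set
$$
Q=\prod_{\chi\in\cX}\prod_aF_{\chi,a}^{N/m_\chi},\qquad
D_j=\prod_{\chi\in\cX}\gcd_a\left(F_{\chi,a}F_{\chi,a+1}\cdots F_{\chi,a+j-1}\right).
$$
Then $\cZ=\bigoplus_{j=0}^{N-1}\Cplx[L]A_j$, and
\begin{equation}
A^N=Q(L),\qquad A^j=D_j(L)A_j\quad(0<j<N). \label{rel}
\end{equation}
(iii) We have
\begin{align}
&\deg Q=\sum_{\chi,a}\frac N{m_\chi}\nu_{\chi,a},\qquad\deg D_j=\sum_\chi\sum_{h\geq1}\kappa_j(I_{\chi,h}), \label{degs}\\
&d_j=j\deg Q-N\deg D_j,\qquad g=\frac{N-1}2(\deg Q-1)-\sum_{j=1}^{N-1}\deg D_j. \label{genus}
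\end{align}
\end{thm}
\begin{proof}
(i) Define $F_{\chi,a}=\prod_{E_0\in\Sigma_\chi}(E-E_0)^{\alpha_a(E_0)}$. Proposition \ref{prop:local} (iii) gives the ratios, and Proposition \ref{prop:local} (i) gives the divisibility. It also shows that $P_{\chi,a}=1$ if $n_{\chi,a}\le0$, that $P^t_{\chi,a}=1$ if $n_{\chi,a}\geq0$, and that $F_{\chi,a}=1$ if $\nu_{\chi,a}=0$. The dimensions and the degrees now follow from Proposition \ref{prop:RR}. Uniqueness holds because one of the $F_{\chi,a}$ has degree zero.

(ii) For $1\le j\le N$ we have $A^j=D(L)A_j$ with a monic polynomial $D$. It has no zeros outside $\Sigma$, by Proposition \ref{prop:exist}. Let $E_0\in\Sigma_\chi$. Since $A_j$ does not annihilate $S_{E_0}$, the order of $D$ at $E_0$ is the order to which $A^j$ vanishes on $\cS$, or equivalently on $M$. Thus
\begin{equation}
\ord_{E_0}D=\min_a(\alpha_a+\alpha_{a+1}+\dots+\alpha_{a+j-1}). \label{ordD}
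\end{equation}
So $D=D_j$, and $D_N=Q$.

(iii) Only the formula for $\deg D_j$ needs proof; the rest follows from (\ref{rel}) and (\ref{gdef}). By Proposition \ref{prop:local} (ii), each nonempty set $\{a\mid\alpha_a\geq h\}$ with $h\geq1$ is one of two sets $I\subset I'$ with $\#(I'\setminus I)\le1$. The function $c_j(I',\cdot)-c_j(I,\cdot)$ takes its values in $\{e,e+1\}$ for some integer $e$. If $\kappa_j(I')=\kappa_j(I)+e$, every minimizer of $c_j(I',\cdot)$ minimizes $c_j(I,\cdot)$. Otherwise $\kappa_j(I')=\kappa_j(I)+e+1$, and every minimizer of $c_j(I,\cdot)$ minimizes $c_j(I',\cdot)$. So there is a common minimizer, and (\ref{ordD}) equals $\sum_{h\geq1}\kappa_j(\{a\mid\alpha_a\geq h\})$.

Order the indices so that $\nu_{a_1}\geq\dots\geq\nu_{a_m}$. Then $\alpha_{a_1}\geq\dots\geq\alpha_{a_m}=0$ for every $E_0\in\Sigma_\chi$, and the last sum is
$$
\sum_{k=1}^{m-1}(\alpha_{a_k}-\alpha_{a_{k+1}})\,\kappa_j(\{a_1,\dots,a_k\}).
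$$
This is linear in $\alpha$. Summing over $E_0\in\Sigma_\chi$ replaces $\alpha$ by $\nu$, which gives (\ref{degs}).
\end{proof}

\begin{remk}
The zeros of $Q$ are exactly the points of $\Sigma$, since $P_{\chi,a}$ divides $F_{\chi,a}$. For $N=2$ we get $Q=\prod P_{\chi,a}$, which is Conjecture 1 of \cite{Tak3}. For $N=2$ and $N=3$ formula (\ref{genus}) becomes
$$
g=\frac{N-1}2\Bigl(\sum_{\chi,a}\max(n_{\chi,a},0)-1\Bigr).
$$
\end{remk}

\subsection{A determinantal formula}$ $

For $a\in\Zint/N\Zint$ let $\varphi_a(x,E)=x^{s_{1,a}}+\cdots$ be the solution with $R\varphi_a=\rho^a\varphi_a$.

\begin{prop}
Let $h_1,\dots,h_d$ be the functions
$$
\frac{\partial^k\varphi_a}{\partial E^k}(x,E_0)\qquad\Bigl(a\in\Zint/N\Zint,\ E_0\in\Sigma,\ 0\le k<\ord_{E_0}\prod_\chi F_{\chi,a}\Bigr).
$$
Then $Af$ is a fixed nonzero constant times the Wronskian of $h_1,\dots,h_d,f$.
\end{prop}
\begin{proof}
Near $E_0\in\Sigma_\chi$ the function $\varphi_a$ is a unit of $\cO$ times $\sum_{0\le k<N/m}\rho^{-ak}R^k\psi_a$. Hence $A\varphi_a$ is divisible by $f_a$, and $A$ annihilates all the $h_k$. They are linearly independent, and their number $d=\deg Q$ is the order of $A$. By Schur's theorem and (\ref{L}), $A$ has no term of order $d-1$. So the Wronskian of $h_1,\dots,h_d$ is constant.
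\end{proof}

For $N=2$ the $h_k$ span $\bigoplus V_{\chi,a}$, by the proof of Proposition \ref{prop:local} (iii). This is Conjecture 2 of \cite{Tak3}.

\subsection{Monodromy}$ $

For $y^N=Q(E)\neq0$ let $\Lambda(x)$ be the solution of $L\Lambda=E\Lambda$, $A\Lambda=y\Lambda$. It is unique up to a factor and satisfies
$$
\Lambda(x+\omega)=B_\omega(E,y)\Lambda(x)\qquad(\omega\in\Omega).
$$
The eigenvalue of $A_j$ on $\Lambda$ is $y_j=y^j/D_j(E)$. Let $\Xi_j(x,E)$ be the coefficient of $\partial^{N-1}$ in the remainder of $A_j$ (see section \ref{sec:comm}). It is elliptic in $x$ and polynomial in $E$.

\begin{thm}\label{thm:mon}
The functions $\Xi_j$ have no residues. There are polynomials $Q_1,Q_2$ such that, for all $\omega\in\Omega$,
$$
\int_x^{x+\omega}\Xi_{N-1}\,dx=\omega Q_1(E),\qquad\int_x^{x+\omega}\Xi_1\,dx=\bar\omega Q_2(E)
$$
if $N>2$, and $\int_x^{x+\omega}\Xi_1\,dx=\omega Q_1(E)+\bar\omega Q_2(E)$ if $N=2$.

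Take a path from a point $E_0\in\Sigma_\chi$ to $E_*$ that avoids $\Sigma$ except at its initial point, and a continuous branch of $y$ along it. Then there is a rotation $\chi_0$ of $\chi$ such that, for all $\omega\in\Omega$,
\begin{equation}
B_\omega(E_*,y)=\chi_0(\omega)\exp\left(\frac\omega N\int_{E_0}^{E_*}\frac{Q_1(E)}{y_{N-1}}\,dE+\frac{\bar\omega}N\int_{E_0}^{E_*}\frac{Q_2(E)}{y}\,dE\right). \label{mon}
\end{equation}
\end{thm}
\begin{proof}
The projection of $S_E$ onto $\Cplx\Lambda$ along the other eigenvectors of $A$ is $\frac1N\sum_{j=0}^{N-1}A_j/y_j$, where $y_0=1$. It can also be written as $f\mapsto\langle f,\Lambda^t\rangle\Lambda$. Here $L^t\Lambda^t=E\Lambda^t$, $\langle\Lambda,\Lambda^t\rangle=1$, and $\Lambda^t$ has the multipliers $B_\omega^{-1}$. Comparing the coefficients of $f^{(N-1)}$, we obtain
\begin{equation}
\Lambda\Lambda^t=\frac1N\sum_{j=1}^{N-1}\frac{\Xi_j(x,E)}{y_j}. \label{prod}
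\end{equation}
Choose $\Lambda$ locally holomorphic in $E$, and denote the derivative in $E$ by a dot. From $(L-E)\dot\Lambda=\Lambda$ and (\ref{Lag}) we get $\Lambda\Lambda^t=\partial\langle\dot\Lambda,\Lambda^t\rangle$. So (\ref{prod}) has no residues for any of the $N$ values of $y$, and hence no $\Xi_j$ has residues. Since $T_\omega\dot\Lambda=B_\omega\dot\Lambda+\dot B_\omega\Lambda$, we also get
\begin{equation}
\frac{\dot B_\omega}{B_\omega}=\frac1N\sum_{j=1}^{N-1}\frac{\Pi_j(\omega)}{y_j},\qquad\Pi_j(\omega)=\int_x^{x+\omega}\Xi_j\,dx. \label{dlog}
\end{equation}
The period $\Pi_j(\omega)$ is additive in $\omega$, so it is a combination of $\omega$ and $\bar\omega$ with coefficients polynomial in $E$. The relation $A_jR=\rho^jRA_j$ gives $\Xi_j(\rho x)=\rho^{-1-j}\Xi_j(x)$, whence $\Pi_j(\rho\omega)=\rho^{-j}\Pi_j(\omega)$. Therefore $\omega$ can occur only for $j=N-1$, and $\bar\omega$ only for $j=1$.

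As $E\to E_0$ along the path, the character $\omega\mapsto B_\omega$ tends to one of the characters in $S_{E_0}$. These are the rotations of $\chi$. Integrating (\ref{dlog}) gives (\ref{mon}).
\end{proof}

For $N=2$ the two integrals have the same denominator, and (\ref{mon}) is Theorem 3.7 of \cite{Tak3} with $E$ replaced by $-E$.

\subsection{Examples}$ $

\subsubsection{The case $N=3$ with one pole}$ $

Let $s_{2,a}=s_{3,a}=a$ and put $t_a=(a-s_{1,a})/3$ for $a=0,1,2$. The three triples $(n_{\chi,a})_a$ are $(t_0+1,t_1,t_2-1)$ and twice $(t_0,t_1,t_2)$. For fixed $a$ no two of the three entries have opposite signs, and their sum is $1-s_{1,a}$. Hence
$$
g=\max_a|s_{1,a}-1|-1.
$$
Halphen's operator has the exponents $1-n,1,1+n$, and we recover the known value $g=n-1$.

\subsubsection{A case with $N=4$}$ $

On the square lattice, where $\wp'^2=4\wp^3-g_2\wp$, let
$$
L=\partial^4-8\wp\,\partial^2-4\wp'\,\partial.
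$$
Here $(s_{1,a})=(0,5,2,-1)$. The nonzero vectors $(\nu_{\chi,a})_a$ are $(1,0,1,1)$ and $(0,0,1,1)$. The invariant spaces are spanned by $1$ and by $\sqrt\wp$, with eigenvalues $0$ and $-g_2$. Theorem \ref{thm:curve} gives
$$
Q=E^3(E+g_2)^2,\quad D_2=E,\quad D_3=E^2(E+g_2),\quad(d_1,d_2,d_3)=(5,6,3).
$$
Thus $A_3=\partial^3-6\wp\,\partial$ and $A_3^4=L(L+g_2)^2$. We have $g=2$, while the normalization of $y^4=Q(E)$ has genus one. So the spectral curve is singular although no $P_{\chi,a}$ has a multiple root, which cannot happen for $N=2$.

Finally $\Xi_3=1$ and $\Xi_1=-2\wp$. With $\eta(\omega)=-\int_x^{x+\omega}\wp\,dx$ we obtain
$$
d\log B_\omega=\left(\frac{\omega E^2(E+g_2)}{4y^3}+\frac{\eta(\omega)}{2y}\right)dE.
$$

\section{Application to non-integral couplings}\label{sec:app}

\subsection{Families of higher rank}$ $

By Theorem \ref{thm:curve}, some of the orders $d_j$ stay bounded when integral couplings move to infinity in certain directions. We use this to interpolate the commuting operators to complex couplings.

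Let $(N,r)$ be $(4,2)$, $(6,2)$ or $(6,3)$, and let $s^0$ be integral. Define the affine space
\begin{equation}
\mathcal P=\Bigl\{s^0+\xi\Bigm|\xi_{i,a}\in\Cplx,\ \xi_{i,a+r}=\xi_{i,a},\ \sum_a\xi_{i,a}=0\Bigr\}. \label{fam}
\end{equation}
Its dimension is $3$, $2$ or $4$ respectively. With the $n_{\chi,a}$ evaluated at $s^0$, set
$$
\delta=\sum_{\chi,a}\max(n_{\chi,a}+n_{\chi,a+1}+\dots+n_{\chi,a+r-1},0).
$$

\begin{thm}\label{thm:family}
For every $s\in\mathcal P$ the spaces $\cZ_r$ and $\cZ_{N-r}$ are nonzero, and
\begin{equation}
d_r+d_{N-r}\le N\delta. \label{bound}
\end{equation}
Equality holds outside a proper algebraic subset of $\mathcal P$. Consequently, if $\cZ$ has rank $r$, then $g\le\frac12(N/r-1)(\delta-1)$, with equality outside that subset.
\end{thm}
\begin{proof}
The points of $\mathcal P$ with all $\xi_{i,a}\in m_i\Zint$ are integral and Zariski dense. We first treat these points.

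The representation $\sigma_{\chi,a+1}$ is $\sigma_{\chi,a}$ twisted by the character $T_\omega\mapsto1$, $R\mapsto\rho$. So its multiplicities $\mu_{i,b}$ are those of $\sigma_{\chi,a}$ shifted by one. For fixed $i$, any $r$ consecutive numbers $\xi_{i,b}$ have sum zero. By (\ref{n}) it follows that $\nu_{\chi,a}-\nu_{\chi,a+r}=n_{\chi,a}+\dots+n_{\chi,a+r-1}$ does not depend on $\xi$.

For $I\subset\Zint/m\Zint$ we have $c_r(I,a)+c_{N-r}(I,a+r)=(N/m)\#I$. Hence (\ref{degs}) and (\ref{genus}) give
$$
d_r+d_{N-r}=N\sum_\chi\sum_{h\geq1}\Bigl(\max_ac_r(I_{\chi,h},a)-\min_ac_r(I_{\chi,h},a)\Bigr).
$$
Put $e(I)=\#\{a\in I\mid a+r\notin I\}$. As $a$ runs around $\Zint/m\Zint$, the function $c_r(I,a)$ changes by at most one at each step and decreases exactly $e(I)$ times. So its maximum exceeds its minimum by at most $e(I)$, with equality if $e(I)\le1$. Since
$$
\sum_{\chi,h}e(I_{\chi,h})=\sum_{\chi,a}\max(\nu_{\chi,a}-\nu_{\chi,a+r},0)=\delta,
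$$
we obtain (\ref{bound}) at these points.

Next we find a point where equality holds. The orbits of $a\mapsto a+r$ on $\Zint/m_\chi\Zint$ have at most three elements. So $e(I)$ is the number of orbits that $I$ meets without containing them. If $m_\chi<N$, then $m_\chi$ is prime and at most one orbit has more than one element; thus $e(I)\le1$. If $m_\chi=N$, then $\sigma_{\chi,a}$ has dimension one. Take $\xi_{1,a}=-NC$ for $r\nmid a$, $\xi_{1,a}=(r-1)NC$ for $r\mid a$, and $\xi_{i,a}=0$ for $i>1$, where $C$ is a large integer. This adds $C$ to each of $\nu_{\chi,1}-\nu_{\chi,2},\dots,\nu_{\chi,r-1}-\nu_{\chi,r}$ and keeps the differences within each orbit. The values of $\nu_\chi$ on different orbits then lie in disjoint intervals, so again $e(I_{\chi,h})\le1$.

Finally, let $(\cdot)_+$ denote the differential part of a pseudo-differential operator. By Schur's theorem, $\cZ_j$ has a nonzero element of order at most $d$ if and only if the operators
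$$
[L,(L^{n/N})_+]\qquad(0\le n\le d,\ n\equiv j\bmod N)
$$
are linearly dependent. They are polynomials in $s$ by Proposition \ref{prop:L}, so this condition is Zariski closed. Hence, for each $d$, the set where $\cZ_r,\cZ_{N-r}\neq0$ and $d_r+d_{N-r}\le d$ is a finite union of closed sets. For $d=N\delta$ it is dense, so it is all of $\mathcal P$. For $d=N\delta-1$ it omits the point found above.
\end{proof}

\subsection{The condition for the finite-gap property}$ $

For complex couplings $s$, consider the integers $j$ such that for every $i$ the multiset $\{s_{i,a}\}_a$ in $\Cplx/m_i\Zint$ is invariant under adding $j$. They form a subgroup of $\Zint$ that contains $N$. Let $r(s)$ be its positive generator.

\begin{thm}\label{thm:rank}
For all complex couplings the rank of $\cZ$ is $r(s)$. In particular $\cZ\neq\Cplx[L]$ if and only if $r(s)<N$, and the rank is one if and only if the couplings are integral.
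\end{thm}
\begin{proof}
Let $B\in\cZ_j$ be nonzero. Since $B^N\in\Cplx[L]$, there is an $E$ such that $B$ is invertible on the local solutions of $Lf=Ef$. Lift $R_i$ to the rotation through $2\pi/m_i$ of the universal cover of a punctured disc about $p_i$. It acts on the solutions with the eigenvalues $\exp(2\pi\sqrt{-1}s_{i,a}/m_i)$, each repeated $N/m_i$ times. Moreover $BR_i=\exp(2\pi\sqrt{-1}j/m_i)R_iB$. Hence $r(s)$ divides $j$.

It remains to show that $\cZ_r\neq0$ when $r=r(s)<N$. Fix $i$ and put $r_i=\gcd(r,m_i)$. The exponents at $p_i$ can be split into $r_i$ groups, each of which is a coset of $r_i\Zint/m_i\Zint$ in $\Cplx/m_i\Zint$. Subtract a constant from the $b$th group $(0\le b<r_i)$ so that its members become integers congruent to $b$ modulo $r_i$. The resulting $m_i$ integers are distinct modulo $m_i$, so they satisfy (\ref{sum}) modulo $m_i$. Changing one of the constants by $r_i$ changes their sum by $m_i$. We can therefore arrange that (\ref{sum}) holds exactly.

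After renumbering, this gives $s=s^0+\xi$ with $s^0$ integral and $\xi$ as in (\ref{fam}). If $r=1$, then $\xi=0$ and Proposition \ref{prop:exist} applies. If $r>1$, then Theorem \ref{thm:family} applies.
\end{proof}

\subsection{The hyperelliptic case}$ $

Let $N=2r$ with $r=1,2,3$. The points $p_i$ with $m_i\nmid r$ carry eight exponents in all. For $l_0,\dots,l_3\in\Zint_{\geq0}$ let $g(l)$ be the arithmetic genus of the spectral curve of (\ref{Ino}). Its value is listed in \cite[Proposition 3.3]{Tak3}; for instance $g(n,0,0,0)=g(n,n,0,0)=n$.

\begin{cor}\label{cor:hyp}
Suppose that these eight exponents form four pairs, that each pair belongs to one point $p_i$, and that the difference in the $k$th pair is $m_i(l_k+\frac12)$ $(k=0,1,2,3)$. Then $L$ commutes with a monic operator $A$ of order $r(2g(l)+1)$, and $A^2$ is a polynomial in $L$ of degree $2g(l)+1$. For generic couplings with these differences, $\cZ=\Cplx[L,A]$ has rank $r$ and arithmetic genus $g(l)$.
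\end{cor}
\begin{proof}
Use the pairs as the groups in the preceding proof. The couplings with the given differences then form a family (\ref{fam}), which is a single point if $r=1$. Let $\theta_0,\dots,\theta_3$ be the numbers $k_{i,a}-k_{i,a+r}$ with $m_i\nmid r$ and $0\le a<m_i/2$. Up to order and sign they are the numbers $l_k+\frac12$.

By the table in the appendix, the sums $n_{\chi,a}+\dots+n_{\chi,a+r-1}$ vanish if $m_\chi\mid r$. The remaining ones are the eight numbers $\frac12(\pm\theta_0\pm\theta_1\pm\theta_2\pm\theta_3)$ with an even number of minus signs. These are integers, so the eight numbers with an odd number of minus signs are not. Hence $\delta$ is the sum of the positive integers among the sixteen numbers $\frac12\sum_k\pm(l_k+\frac12)$, whatever the value of $r$.

For $r=1$ this sum is $2g(l)+1$, by the remark after Theorem \ref{thm:curve}, and the corollary is the case $N=2$ of that theorem. For $r>1$, Theorem \ref{thm:family} gives $d_r\le r(2g(l)+1)$, with generic equality. Take for $A$ the product of $A_r$ and a suitable power of $L$. The rank is given by Theorem \ref{thm:rank}.
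\end{proof}

On the square lattice, the operator $\partial^4+n(4n+1)(4n+3)(4n+4)\wp^2$ has the exponents $\frac32\pm(2n+1)\pm\gamma$ at $0$, where $\gamma^2=\frac54-(2n+1)^2$. Here $l=(n,n,0,0)$, and we recover the commuting operator of order $4n+2$ of \cite{Oga}.

On the hexagonal lattice, choose the constants in
$$
L=\partial^6+c_2\wp\,\partial^4+c_3\wp'\,\partial^3+c_4\wp^2\partial^2+c_5\wp\wp'\,\partial+c_6\wp^3
$$
so that the exponents at $0$ are $\lambda_k$ and $\lambda_k+6l_k+3$ $(k=0,1,2)$. The $\lambda_k$ may be any complex numbers for which the six exponents have sum $15$. Then $L$ commutes with an operator of order $6g(l_0,l_1,l_2,0)+3$. The rank is three as soon as one $\lambda_k$ is not an integer.

\begin{remk}
The word ``generic'' cannot be omitted. On the square lattice, $(\partial^2-\frac{35}4\wp)^2$ has the pairs of exponents $\{-\frac52,\frac72\}$ and $\{-\frac12,\frac{11}2\}$ at $0$. So it lies in the family with $l=(1,1,0,0)$ and $g(l)=1$, but it commutes with an operator of order two.
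\end{remk}

\section{The Fuchsian form}\label{sec:Fuchs}

Put $z=\wp,\wp',\wp^2,\wp^3$ for $N=2,3,4,6$. In the variable $z$ the equation $Lf=Ef$ is Fuchsian, with singular points $z_i=z(p_i)$ and exponents $s_{i,a}/m_i+h$ $(0\le h<N/m_i)$. For $N=2$ it is the Heun equation, up to a gauge factor. For $N>2$ it has three singular points. In each case $E$ is the accessory parameter.

Let the couplings be integral. If $m_\chi=N$ and $R_i$ acts on $\sigma_{\chi,a}$ by $\exp(2\pi\sqrt{-1}a_i/m_i)$, then $V_{\chi,a}$ has the basis
$$
z^k\prod_{i\geq2}(z-z_i)^{s_{i,a_i}/m_i}\qquad(0\le k<n_{\chi,a}).
$$
The eigenfunctions in this space are the analogues of the Heun polynomials.

The monodromy group of the Fuchsian equation is the image of $G$ in $GL(S_E)$. If $Q(E)=0$, then $S_E$ contains some $\sigma_{\chi,a}$, so the monodromy is reducible. If $Q(E)\neq0$, it is irreducible. In the basis $\Lambda(\rho^kx)$ $(0\le k<N)$ the operator $R$ is the cyclic permutation, and $T_\omega$ is diagonal with entries $B_{\rho^k\omega}$. Thus all monodromy matrices are determined by the two integrals in (\ref{mon}).

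\appendix
\section{The integers $n_{\chi,a}$}

In the table the second index of $k_{i,a}$ is read modulo $m_i$, and each choice of $b,c$ gives one $\chi\in\cX$.
$$
\begin{array}{|c|c|ll|}
\hline
N&m_\chi&n_{\chi,a}&\\ \hline
2&2&k_{1,a}+k_{2,a+b}+k_{3,a+c}+k_{4,a+b+c}&(b,c=0,1)\\ \hline
3&3&k_{1,a}+k_{2,a+b}+k_{3,a-b}&(b=0,1,2)\\ \hline
4&4&k_{1,a}+k_{2,a+2b}+k_{3,a+b}&(b=0,1)\\
&2&k_{1,a}+k_{1,a+2}+k_{2,a+1}+k_{2,a+3}&\\ \hline
6&6&k_{1,a}+k_{2,a}+k_{3,a}&\\
&3&k_{1,a}+k_{1,a+3}-k_{2,a}&\\
&2&k_{1,a}+k_{1,a+2}+k_{1,a+4}-k_{3,a}&\\ \hline
\end{array}
$$
To obtain it, note that $\sigma_{\chi,a}$ is the sum of one line for each rotation $\chi'$ of $\chi$, and that $R_if(x)=f(\zeta_ix+(1-\zeta_i)p_i)$ with $\zeta_i=\rho^{N/m_i}$. If $R_i^q$ preserves these lines, it acts on the line of $\chi'$ by $\zeta_i^{qa}\chi'((1-\zeta_i^q)p_i)$. For the least such $q\geq1$, the operator $R_i$ permutes the lines in cycles of length $q$, and its eigenvalues on a cycle are the $q$th roots of that number. This determines the $\mu_{i,b}$, and the table follows from (\ref{n}) and $\sum_ak_{i,a}=0$.

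\begin{thebibliography}{99}

\bibitem{ACL} P. Argyres, O. Chalykh and Y. L\"u, Complex crystallographic reflection groups and Seiberg--Witten integrable systems: rank 1 case, arXiv preprint (2023).

\bibitem{CEO} O. Chalykh, P. Etingof and A. Oblomkov, Generalized Lam\'e operators, Comm. Math. Phys. 239 (2003), 115--153.

\bibitem{EFMV} P. Etingof, G. Felder, X. Ma and A. Veselov, On elliptic Calogero--Moser systems for complex crystallographic reflection groups, J. Algebra 329 (2011), 107--129.

\bibitem{EOR} P. Etingof, A. Oblomkov and E. Rains, Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces, Adv. Math. 212 (2007), 749--796.

\bibitem{ER} P. Etingof and E. Rains, On algebraically integrable differential operators on an elliptic curve, SIGMA 7 (2011), 062.

\bibitem{GW} F. Gesztesy and R. Weikard, Picard potentials and Hill's equation on a torus, Acta Math. 176 (1996), 73--107.

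\bibitem{King} A. D. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. 45 (1994), 515--530.

\bibitem{Kro} P. B. Kronheimer, The construction of ALE spaces as hyper-K\"ahler quotients, J. Differential Geom. 29 (1989), 665--683.

\bibitem{Mir} A. E. Mironov, Self-adjoint commuting ordinary differential operators, Invent. Math. 197 (2014), 417--431.

\bibitem{Mok} O. I. Mokhov, Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients, Amer. Math. Soc. Transl. Ser. 2, vol. 234 (2014).

\bibitem{Oga} V. Oganesyan, Explicit characterization of some commuting differential operators of rank 2, Int. Math. Res. Not. (2017), 1623--1640.

\bibitem{Sch} I. Schur, \"Uber vertauschbare lineare Differentialausdr\"ucke, Sitzungsber. Berl. Math. Ges. 4 (1905), 2--8.

\bibitem{Tak3} K. Takemura, The Heun equation and the Calogero--Moser--Sutherland system III: the finite-gap property and the monodromy, J. Nonlinear Math. Phys. 11 (2004), 21--46; arXiv:math/0201208.

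\bibitem{Tak5} K. Takemura, The Heun equation and the Calogero--Moser--Sutherland system V: generalized Darboux transformations, J. Nonlinear Math. Phys. 13 (2006), 584--611; arXiv:math/0508093.

\bibitem{TV} A. Treibich and J.-L. Verdier, Rev\^etements exceptionnels et sommes de 4 nombres triangulaires, Duke Math. J. 68 (1992), 217--236.

\bibitem{Unt} K. Unterkofler, On the solutions of Halphen's equation, Differential Integral Equations 14 (2001), 1025--1050.

\end{thebibliography}

\end{document}
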